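\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\claim}[1]{\bigskip\noindent{\sc #1:}}

\begin{document}

\title{Domino tilings and the limits of the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating function of Elkies, Kuperberg, Larsen, and Propp for tilings of
the Aztec diamond is a specialization of a polynomial that can be attached to
any simply connected region, and more generally to any reduced plane bipartite
graph. We factor this polynomial into irreducibles for all such graphs. When
every edge lies in a perfect matching, the answer depends on the number of
color changes along the boundary. With at most four changes the polynomial is
an explicit product of linear factors; with more, it is an explicit product of
linear factors times a single irreducible polynomial of higher degree. Among
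regions with no forced or forbidden dominoes, only the Aztec diamonds fall
into the first class.
\end{abstract}

\section{Introduction}

A {\bf region} $R$ is a union of lattice squares bounded by a simple closed
curve; we color its squares in checkerboard fashion. The lines
$x\pm y\in\Z+\frac12$ meet the interior of $R$ in segments, called
{\bf strands}. Direct each strand so that the black squares it passes through
have their centers on its left, number the strands clockwise by their starting
points, and give strand $p$ a variable $z_p$. The center of a domino lies on
two strands $p<q$, and we give the domino weight $z_q-z_p$. Let $Z(R)$ be the
sum, over all tilings of $R$, of the product of the weights of the dominoes.

For the Aztec diamond of order $n$, the polynomial $Z(R)$ is a product of
differences of variables [2]. One specialization of this product is the theorem
of Elkies, Kuperberg, Larsen, and Propp [4],
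\begin{equation}\label{eklp}
\sum_T x^{v(T)}q^{r(T)}=\prod_{j=0}^{n-1}(1+xq^{2j+1})^{n-j},
\end{equation}
in which $2v(T)$ counts the vertical dominoes of $T$ and $r(T)$ is its rank.
We will find the complete factorization of $Z(R)$ for every region. The square
lattice plays no part in the argument, so we work more generally.

Let $G$ be a connected bipartite graph drawn in a disk and having a perfect
matching. Attach to it $N$ {\bf legs}, that is, half-edges running to the
boundary circle, numbered clockwise, so that every vertex has degree at least
2 when legs are counted. A leg has the color of the vertex it is attached to.
Legs are not used in perfect matchings. Strand $p$ enters along leg $p$, turns
as sharply as possible to the left at white vertices and to the right at black
ones, and leaves along some leg. We draw it so that it cuts the corners at the
vertices. We assume that $G$ is {\bf reduced} [14]: there are no closed
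strands, no strand uses an edge or leg twice, and no two strands pass through
two common edges or legs in the same order. An edge used by strands $p<q$ has
weight $z_q-z_p$, and $Z(G)$ is the weighted sum of the perfect matchings. The
dual graph of a region, with a leg across each unit segment of the boundary,
is reduced, since two of its strands cross at most once. We call $G$
{\bf elementary} if every edge lies in a perfect matching.

The {\bf label} of a vertex or face is the set of strands having it on their
left. For a set $S$ of strands put $\Delta(S)=\prod_{p<q}(z_q-z_p)$, with
$p,q\in S$; a vertex or face will stand for its label in such expressions. If
a face $F$ has $\ell$ edges, legs not counted, put $\lambda(F)=\ell/2-1$ if
$F$ is an inner face and $\lambda(F)=\lceil \ell/2\rceil$ if it touches the
circle. Let
$$\Pi=\prod_{v}\Delta(v)\Big/\prod_F\Delta(F)^{\lambda(F)},$$
where $v$ runs over the vertices of $G$ and $F$ over all the faces.

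Say that the black legs form $m$ maximal runs around the circle, of lengths
$k_1,\dots,k_m$ with sum $k$, so that the color of the legs changes $2m$
times. Let $Y_i$ be the set of strands such that the whole $i$th run lies
strictly between their first leg and their last leg, going clockwise. Put
$Q_i(t)=\prod_{p\in Y_i}(t-z_p)$; we will see that this has degree $k-k_i$.
Let $H$ be the determinant of the $k$-by-$k$ matrix of coefficients of the
polynomials $t^jQ_i(t)$, $0\le j<k_i$. If a pair $p<q$ meets every $Y_i$, then
$z_q-z_p$ divides $H$, because setting $z_p=z_q$ gives all the $Q_i$ a common
root. Let $D$ be the product of these differences, and put $\Phi=H/D$.

Finally, for a nonempty set $\Omega$ of runs put
$$s(\Omega)=k-\sum_{i\in\Omega}k_i-\Big|\bigcap_{i\in\Omega}Y_i\Big|.$$
Let the runs be the alternate sides of a $2m$-gon. A cyclic interval $\Omega$
of between $2$ and $m-1$ runs is spanned by a diagonal, which we call
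{\bf tight} if $s(\Omega)=0$.

\claim{Theorem} {\it For every reduced graph with a perfect matching,
\begin{equation}\label{main}
Z(G)=\pm\,\Pi\cdot\Delta(Y_1)\cdots\Delta(Y_m)\cdot D\cdot\Phi .
\end{equation}
\begin{description}
\item[\rm(a)] If $m=1$ then $Z(G)=\Pi$. If $m=2$ then
$Z(G)=\Pi\cdot\Delta(Y_1\cup Y_2)$.
\item[\rm(b)] If $m\ge3$ and $G$ is elementary, then $\Phi$ is irreducible
over $\C$ and has degree at least $3$.
\item[\rm(c)] For any $G$ with $m\ge2$, dissect the $2m$-gon by a maximal set
of non-crossing tight diagonals. Then $\Phi$ is a product of differences and
of one irreducible polynomial of degree at least $3$ for each cell with more
than four sides.
\end{description}}

\bigskip

Thus $Z(G)$ is a product of linear factors exactly when $m=1$ or the polygon
can be cut into quadrilaterals by tight diagonals. In the square lattice,
part (a) yields (\ref{eklp}) and part (b) yields a converse.

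\claim{Corollary} {\it Let $R$ be a region with more than two squares, in
which every pair of adjacent squares forms a domino of some tiling. If $R$ is
an Aztec diamond, $Z(R)$ is a product of differences. Otherwise $Z(R)$ is a
product of differences and exactly one irreducible polynomial of degree at
least $3$.}

\bigskip

Our weights are a form of the critical weights of Kenyon [9]. Stanley and Yang
[16] refined (\ref{eklp}) by giving the diagonals their own variables, and
Boutillier and de Tili\`ere [2] proved a product formula for the Aztec diamond
with the more general weights of Fock [6]. We extend part (a) to Fock's weights
in Section 3. For graphs, Galashin [7] expressed the ratios of matching sums
with different boundary conditions by determinants of polynomials;
(\ref{main}) is a version of his formula with the normalizing factor
determined. Part (a) belongs with Speyer's theorem on the octahedron
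recurrence [15] and with the result of Marsh and Scott [12, Proposition 3.5] on
twists of Pl\"ucker coordinates indexed by two intervals, and its proof draws
on Muller and Speyer [13]. Berggren, Borodin, and George [1] recently
constructed analogues of the Aztec diamond in all periodic minimal graphs. The
partition functions of these are studied in [18], of which we have seen only
excerpts; it may overlap with part (a) in the periodic setting.

The main new assertions are (b), (c), and the Corollary. The closest earlier
results we know are the theorem of Castravet and Tevelev [3] on the
irreducibility of hypertree divisors, which covers the case of $k+2$ strands,
and the GM-MDS theorem of Lovett [11] and Yildiz and Hassibi [17], which says
when determinants like $H$ are nonzero. Our two basic operations, cutting and
merging, are adapted from Lovett's proof.

Sections 2 and 3 prove (\ref{main}) and part (a). Section 4 describes $\Phi$
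by means of chords in the polygon, and Section 5 proves irreducibility.
Section 6 returns to dominoes. Throughout, $\chi(\cdot)$ is 1 or 0 according
to whether its argument is true or false.

\section{Wedges}

Regard the outer end of a leg as having the color opposite to that of the leg.
Each edge or leg $e$ is traversed from white to black by one strand $o(e)$ and
from black to white by another strand $i(e)$. If its white end has label $S$,
then the faces on its two sides have labels $S\cup\{o(e)\}$ and
$S\cup\{i(e)\}$, and its black end has label $S\cup\{o(e),i(e)\}$. In
particular, all face labels have the same size.

Let $w_r$ be the white end of leg $r$. Its label $J_r$ consists of the strands
for which $r$ lies strictly between the first and last legs, going clockwise;
so $Y_i$ is the intersection of the $J_r$ over the $i$th run. Let $r^-$ be the
strand that ends at leg $r$. The face $F_r$ between legs $r-1$ and $r$ has
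label $J_r\cup\{r^-\}=J_{r-1}\cup\{r-1\}$. The label of $F_1$ is
$\{r^-:r\in I_0\}$, where $I_0=\{r:r^->r\}$.

Follow the two strands of $e$ backward from $e$. Since $G$ is reduced, they do
not meet again, and so they divide the disk in two. The part containing the
face just behind their crossing is the {\bf wedge} of $e$. It meets the circle
in the clockwise arc from leg $o(e)$ to leg $i(e)$. Hence the edges and legs
whose wedges contain $F_1$ form the set
$$M_0=\{e:o(e)>i(e)\}.$$
A white leg $r$ is in $M_0$ exactly when $r\in I_0$, and a black leg exactly
when $r\notin I_0$. We use the following result of Muller and Speyer
[13, Theorem 5.3]: {\it $M_0$ covers each vertex of $G$ exactly once, and
contains exactly $\lambda(F)$ edges of each inner face $F$.}

It follows that no cycle alternates in and out of $M_0$. Indeed, suppose a
cycle of length $2c$ did so and enclosed $V$ vertices. Counting edges of $M_0$
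would show that the sum of $\lambda(F)$ over the enclosed faces is $c+V$,
whereas Euler's formula gives $c+V-1$.

We also need a count for the boundary faces. Let $\beta_r$ be the number of
black vertices of $G$ on $F_r$, and let $\mu_r$ be the number of members of
$M_0$ on $F_r$, white legs excluded. Then
\begin{equation}\label{bdry}
\mu_r+\chi(r\in I_0)-\chi(r=1)=\beta_r .
\end{equation}
To see this, walk along $F_r$ from leg $r-1$ to leg $r$, omitting leg $r-1$ if
it is white and leg $r$ if it is black. Consecutive edges share a strand, and
we obtain a sequence of strands $r-1=p_0,p_1,\dots,p_h=r$ in which $p_{j-1}$
and $p_j$ cross on the $j$th edge. That edge is in $M_0$ exactly when
$p_{j-1}>p_j$. If $d$ edges of the walk are in $M_0$, then $d+\chi(r\ne1)$ is
the number of cyclic descents of the sequence, which is unchanged when the legs
are renumbered cyclically. Renumber so that $r=1$. Then an edge of the walk is
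in $M_0$ exactly when $F_1$ is the face just behind its crossing, that is, when
the walk traverses it from white to black. So, in the original numbering,
$$d+\chi(r\neq1)=\beta_r+\chi(\mbox{leg $r$ is white}).$$
Since $\mu_r+\chi(r\in I_0)=d+\chi(\mbox{leg $r$ is black})$, we get
(\ref{bdry}).

\section{The determinant}

Form a bipartite graph $G^+$ from $G$ by adding the black legs and their white
outer ends. It has $k$ more white vertices than black ones. The members of
$M_0$ other than white legs form a matching of $G^+$ that misses precisely the
vertices $w_r$ with $r\in I_0$. So $|I_0|=k$, and face labels have size $k$.

Take generic vectors $\xi_1,\dots,\xi_N\in\C^k$. For a $k$-set $S$, let $[S]$
be the determinant of the $\xi_p$ with $p\in S$, in increasing order. Give an
edge of $G^+$ between faces $F$ and $F'$ the weight $1/([F][F'])$, and let $B$
be the weighted sum of the perfect matchings of $G$. Then $B\ne0$, since all
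the brackets can be made positive. For $|Y|\le k$, let $\alpha(Y)$ be the
alternating form in $k-|Y|$ vectors obtained by putting the $\xi_p$, $p\in Y$,
into the first columns of the determinant.

\claim{Lemma 1} {\it We have $|Y_i|=k-k_i$, and
$$B\prod_F[F]^{\lambda(F)}=\pm\,\alpha(Y_1)\wedge\cdots\wedge\alpha(Y_m).$$}

Proof: Let $K$ be the weighted black-by-white adjacency matrix of $G^+$, with
a minus sign on the edges in $M_0$. Each inner face $F$ has $\lambda(F)$ minus
signs, which is Kasteleyn's condition [8]. Therefore the minor obtained by
deleting the columns of $k$ vertices on the outer face is, up to sign, the
weighted sum of the perfect matchings of what remains.

For a white vertex $w$, the form $\omega_w=\alpha(w)$ is a linear functional.
We claim that $\sum_wK_{bw}\omega_w=0$ for each black vertex $b$. Let $S$ be
the label of $b$. For $p\in S$ put
$\eta_p=(-1)^{\#\{q\in S:q>p\}}/[S\setminus p]$. If $e=bw$ has strands
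$p=o(e)$ and $q=i(e)$, then $w$ has label $S\setminus\{p,q\}$. The functional
$K_{bw}\omega_w$ takes the value $-\eta_p$ on $\xi_p$ and $\eta_q$ on $\xi_q$,
and it vanishes on the other vectors indexed by $S$. Each strand that arrives
at $b$ along one edge leaves along the next, so these values cancel in the sum.

Next, for $r<r'$ in $I_0$, the strand $(r')^-$ belongs to $J_r$. The matrix
with entries $\omega_{w_r}(\xi_{(r')^-})$, $r,r'\in I_0$, is thus triangular,
with diagonal entries $\pm[F_r]$. Hence
$$\bigwedge_{r\in I_0}\omega_{w_r}=\pm\frac1{[F_1]}\prod_{r\in I_0}[F_r].$$
The minor of $K$ complementary to these vertices has only the term coming from
$M_0$, because there are no alternating cycles. So $K$ has full rank and the
$\omega_w$ describe its kernel. Consequently each maximal minor of $K$ is, up
to sign, a fixed nonzero multiple of the determinant of the $\omega_w$ in the
omitted columns. Comparing $I_0$ with the set of black legs and using
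(\ref{bdry}), we find
\begin{equation}\label{almost}
B\prod_{F\ {\rm inner}}[F]^{\lambda(F)}\prod_{r}[F_r]^{\beta_r}
=\pm\bigwedge_{r\ {\rm black}}\alpha(J_r).
\end{equation}

Now multiply out the right side along each run. Suppose that legs $r-1$ and
$r$ are black, and that the product so far is a multiple of $\alpha(Y)$, where
$Y\subseteq J_{r-1}\subset J_r\cup\{r^-\}$. If $r^-\notin Y$ then
$\alpha(Y)\wedge\alpha(J_r)=0$, contrary to $B\ne0$. So $r^-\in Y$. Taking the
vectors indexed by $F_r$ as a basis, we see that
$$\alpha(Y)\wedge\alpha(J_r)=\pm[F_r]\,\alpha(Y\cap J_r),$$
and $Y\cap J_r$ has one element fewer than $Y$. Thus $|Y_i|=k-k_i$, and the
right side of (\ref{almost}) is $\pm\bigwedge\alpha(Y_i)$ times one factor
$[F_r]$ for each pair of consecutive black legs. Since
$\lambda(F_r)=\beta_r-\chi(\mbox{legs $r-1,r$ are black})$, the lemma
follows. \qed

\bigskip

Put $\xi_p=(1,z_p,\dots,z_p^{k-1})$, so that $[S]=\Delta(S)$. Functionals
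become polynomials in $t$ of degree less than $k$, and
$$\alpha(Y_i)=\pm\Delta(Y_i)\;Q_i\wedge tQ_i\wedge\cdots\wedge t^{k_i-1}Q_i.$$
For an edge $bw$ with strands $p<q$ and faces $F,F'$ we have
$$z_q-z_p=\frac{\Delta(b)\Delta(w)}{\Delta(F)\Delta(F')},$$
so $Z(G)=B\prod_v\Delta(v)$. This proves (\ref{main}). When $m=1$ we have
$H=1$, and when $m=2$ the determinant $H$ is the resultant of $Q_1$ and $Q_2$.
This gives (a), the signs being fixed by taking $z_1<\dots<z_N$.

Since $H\ne0$, we have $s(\Omega)\ge0$ for all $\Omega$: the polynomials
$t^jQ_i$ with $i\in\Omega$ are independent multiples of a common factor, whose
multiples of degree less than $k$ form a space of dimension
$s(\Omega)+\sum_{\Omega}k_i$. For a strand $p$, put $C_p=\{i:p\notin Y_i\}$.
This is the set of runs meeting the closed arc to the right of the strand, so
it is a cyclic interval. It is nonempty, as otherwise $H$ would vanish.

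\claim{Lemma 2} {\it If $G$ is elementary, no diagonal is tight.}

\medskip
Proof: Let $\Omega$ be an interval of between 2 and $m-1$ runs. Choose a white
leg $r$ between two consecutive runs of $\Omega$, and a black leg $r'$ in a run
outside $\Omega$. Deleting a black and a white vertex from a connected
elementary bipartite graph leaves a graph with a perfect matching
[10, Theorem 4.1.1]. Apply this to the vertices that carry these two legs. It
follows that the minor of $K$ omitting $w_r$ and the outer ends of all black
legs except $r'$ is nonzero, so the corresponding polynomials $\omega_w$ are
independent.

If $p\in Y_i$ for all $i\in\Omega$, then the closed arc to the right of $p$
meets some run but misses those of $\Omega$. It therefore misses $r$, and
$p\in J_r$. So $1+\sum_\Omega k_i$ of our independent polynomials are
multiples of the common factor of the $Q_i$, $i\in\Omega$. Hence
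$s(\Omega)\ge1$. \qed

\bigskip

We remark that for $m=2$, Lemma 1 reads
$B=[Y_1\cup Y_2]\prod_F[F]^{-\lambda(F)}$ for arbitrary vectors. Let the $z_p$
be points on (the universal cover of) a compact Riemann surface, with prime
form $E$ and theta function $\vartheta$. Put
$\tau(S)=\vartheta(c+\sum_{p\in S}z_p)$ for a generic constant $c$, the sum
being taken through the Abel map. Fay's determinant identity
[5, Corollary 2.19] supplies vectors with
$[S]=\tau(S)\prod_{p<q}E(z_p,z_q)$. So with Fock's edge weights
$E(z_p,z_q)/(\tau(F)\tau(F'))$, the sum of the perfect matchings is
$$\tau(Y_1\cup Y_2)\prod_F\tau(F)^{-\lambda(F)}$$
times the product in (a), with $E(z_p,z_q)$ in place of $z_q-z_p$.

\section{Chords}

We can now forget the graph. A {\bf system} consists of positive integers
$k_i$, indexed by {\bf blocks} $i\in\Z/m$ ($m\ge2$) and having sum $k$,
together with finitely many nonempty cyclic intervals $C_p\subseteq\Z/m$, such
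that each $i$ lies outside exactly $k-k_i$ of them. Put $Y_i=\{p:i\notin C_p\}$
and define $Q_i$, $H$, $D$, $\Phi$, and $s$ as before. Thus $D$ is the product
of the differences $z_q-z_p$ with $C_p\cap C_q=\emptyset$, and
$$s(\Omega)=k-\sum_{i\in\Omega}k_i-\#\{p:C_p\cap\Omega=\emptyset\}.$$
We require $s\ge0$ on intervals. The system is {\bf strict} if $s\ge1$ on
intervals of size between 2 and $m-1$. If the complement of $\Omega$ has
maximal intervals $\Gamma_1,\Gamma_2,\dots$, then $s(\Omega)$ is the sum of the
values of $s$ on the complements of the $\Gamma_j$. So in a strict system
$s\ge1$ on all sets of size between 2 and $m-1$. When $m=2$ we have
$\Phi=\pm1$.

Regard the $z_p$ as points of the projective line. Then $H$ is the determinant
of an $SL_2$-equivariant map, so it is an invariant, of {\bf weight} (degree of
homogeneity) $\sum_{i\notin C_p}k_i$ in $z_p$. Dividing by $D$, we see that
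{\it $\Phi$ has weight $s(C_p)$ in $z_p$.} We will use these standard facts
about nonzero invariants:
\begin{itemize}
\item Every factor of an invariant is an invariant.
\item An invariant involves a variable exactly when its weight in that variable
is positive, and its total degree is half the sum of its weights.
\item Weights add when two variables are set equal, provided the result is
nonzero.
\item An invariant in at most three variables is a product of differences, up
to a constant.
\end{itemize}

Number the corners of the $2m$-gon by $\Z/2m$, block $i$ being the side
$(2i,2i+1)$. We write $[u,v]$ for the arc going forward from $u$ to $v$, and
choose integer representatives so that its {\bf length} is $v-u$. The sign
$\equiv$ means congruence modulo 2. An interval of blocks is the set of blocks
on an arc from an even corner to an odd one, so $s$ becomes a symmetric
function $s(u,v)$ on pairs of corners of opposite parity. It vanishes on the
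sides. The other such pairs are the {\bf diagonals}; each has two arcs.

If $C_p$ corresponds to a diagonal we call $p$ a {\bf chord}, and identify it
with that diagonal. Several chords may lie along the same diagonal. The other
indices $p$ have weight 0 and do not occur in $\Phi$. In a strict system every
chord has positive weight.

For $m\ge3$, define the {\bf mass} of a side by $\kappa(w,w+1)=s(w-1,w+2)$. For
every arc $[u,v]$ of odd length less than $2m$,
\begin{equation}\label{count}
s(u,v)=\sum_{\substack{u<w<v\\ w\not\equiv u}}\kappa(w,w+1)
\;-\;\#\{\mbox{chords }(w,w'):\ u<w<w'<v,\ w\not\equiv u\}.
\end{equation}
For $u$ odd this is the definition of $s$, since the mass of block $i$ is $k_i$
minus the number of $p$ with $C_p=\{i\}$. For $u$ even, let $\Omega$ be the
linearly ordered set of blocks on the arc. Each $C_p\cap\Omega$ has at most two
components, and it has two exactly for the chords counted in (\ref{count}). The
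number of components is the number of elements minus the number of consecutive
pairs. Let $d+k$ be the number of indices $p$, so that block $i$ lies in
$d+k_i$ of the $C_p$, and let $n_j$ of the $C_p$ contain the $j$th consecutive
pair of $\Omega$. Summing over $p$, we find that $s(\Omega)$ is
$\sum_j(d-n_j)$ minus the number of chords counted in (\ref{count}). Applied to
a single pair, this shows that $d-n_j$ is the required mass.

Formula (\ref{count}) is unaffected by rotating or reflecting the polygon. It
has two consequences. First, applying it to $[w-1,w-2+2m]$ and
$[w+1,w-2+2m]$ and subtracting, we get
\begin{equation}\label{degree}
\#\{\mbox{chords at the corner }w\}=\kappa(w-1,w)+\kappa(w,w+1).
\end{equation}
In a strict system this is at least 2. Second, if $r<w<r'<w'<r+2m$ with
$r\equiv w\not\equiv r'\equiv w'$, then
\begin{equation}\label{uncross}
s(r,r')+s(w,w')=s(r,w')+s(w,r')+\nu,
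\end{equation}
where $\nu$ counts the chords with one end strictly between $r$ and $w$, of
parity opposite to $r$, and the other end strictly between $r'$ and $w'$.

\claim{Lemma 3 (cutting)} {\it Let $\delta$ be a tight diagonal. Each of the
two polygons it cuts off carries a system whose function $s$ is the restriction
of the original one. Its chords come from the original chords, by moving each
end that lies outside the polygon to the end of $\delta$ of the same parity and
discarding those that become sides. If $\Phi_1,\Phi_2$ belong to these systems,
then
$$\Phi=\pm\,\Phi_1\Phi_2\prod(z_q-z_p).$$
Each pair $p,q$ in the product consists of two chords that cross $\delta$,
whose ends on a given side of $\delta$ have opposite parity, and which satisfy
$C_p\cap C_q\ne\emptyset$.}

\medskip
Proof: Let $\Omega$ be the interval spanned by $\delta$, let
$k_\Omega=\sum_\Omega k_i$, and let $Q$ be the product of the $t-z_p$ with
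$C_p\cap\Omega=\emptyset$. By tightness, $Q$ has degree $k-k_\Omega$. The first
system has blocks $i\in\Omega$ and polynomials $Q_i/Q$; its intervals are the
nonempty sets $C_p\cap\Omega$. The second is obtained by contracting $\Omega$
to a single block, with size $k_\Omega$ and polynomial $Q$; its intervals are
the images of the $C_p$. The statements about $s$ and the chords follow from
these descriptions.

The wedge product of the $t^jQ_i$ with $i\in\Omega$ is $H_1$ times that of the
$t^jQ$, $j<k_\Omega$. So $H=\pm H_1H_2$, and it remains to compute $D_1D_2/D$.
If $C_p$ and $C_q$ do not both meet $\Omega$, the difference $z_q-z_p$ has
exponent 0. If they both do, the exponent is
$$\chi(C_p\cap C_q\cap\Omega=\emptyset)-\chi(C_p\cap C_q=\emptyset).$$
This is nonzero only when the two intervals intersect, but only outside
$\Omega$. Then one of them enters $\Omega$ through its first block, the other
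enters through its last, and neither reaches the far end. \qed

\bigskip

A {\bf merge} is a pair of crossing chords that end at the two corners of one
side. We write it as
$$a=(u,v),\qquad b=(v-1,y),\qquad u<v-1<v<y<u+2m .$$
We say that it {\bf lowers} the diagonals $(u',v')$ with
$$u<u'<v-1,\qquad v<v'<y,\qquad u'\not\equiv u,$$
and we let $\cT$ be the set of chords that lie along lowered diagonals.

\claim{Lemma 4 (merging)} {\it Given a merge in a strict system, replace $C_a$
and $C_b$ by their intersection and union. The result is a system with fewer
chords, in which $a$ and $b$ have been replaced by $(u,y)$, or have disappeared
if $(u,y)$ is a side. The function $s$ drops by $1$ on the lowered diagonals
and is otherwise unchanged. If $\Phi'$ belongs to the new system and $z$ is the
variable of $(u,y)$, then
$$\Phi|_{z_a=z_b=z}=\pm\,\Phi'\prod_{q\in\cT}(z-z_q).$$
Moreover, $C_q$ meets both $C_a$ and $C_b$ for each $q\in\cT$.}

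\medskip
Proof: If $u$ is even, the intersection is the single block $(v-1,v)$ and the
union corresponds to $(u,y)$. If $u$ is odd, the union is everything and the
intersection corresponds to $(u,y)$. In both cases the two systems have the
same $Q_i$, and hence the same $H$, once both new variables are set equal to
$z$ and $z_a=z_b=z$. For an interval $\Omega$, the number of the two sets that
miss $\Omega$ goes up by 1 if $\Omega$ meets $C_a$ and $C_b$ but not their
intersection, and is otherwise unchanged. For either parity of $u$, these
$\Omega$ are the lowered diagonals. This gives the change in $s$. Taking
$\Omega=C_q$ gives the change in $D$. \qed

\section{Irreducibility}

\claim{Proposition} {\it In a strict system with $m\ge3$, the polynomial $\Phi$
is irreducible over $\C$ and has degree at least $3$.}

\bigskip

Part (b) of the Theorem follows from this and Lemma 2. Part (c) follows from
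this and Lemma 3, since each cell of a maximal dissection carries a strict
system.

By (\ref{degree}) there are at least six chords, so the degree is at least 3
once we know that $\Phi\ne0$. We prove the Proposition by induction on the
number of chords. The plan is to find merges under which $\Phi$ keeps a single
factor that is not a difference, and then to compare two such merges.

We need the following theorem of Lovett [11, Theorem 1.7]. {\it Let
$Q_1,\dots,Q_m$ be products of factors $t-z_p$, of degrees $k-k_i<k$, in which
only one of the variables is allowed to be a repeated root. If
$\sum_\Omega k_i+\deg\gcd_{i\in\Omega}Q_i\le k$ for every nonempty $\Omega$,
then the polynomials $t^jQ_i$, $0\le j<k_i$, are linearly independent.} (It is
stated over finite fields, and so holds over $\C$, the coefficients being
integer polynomials.) Setting $z_p=z_q$ raises the degree of the gcd by 1 if
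$\Omega$ meets $C_p$ and $C_q$ but not their intersection, and otherwise leaves
it alone. Thus in a strict system
\begin{equation}\label{lovett}
C_p\cap C_q\ne\emptyset\quad\mbox{implies}\quad\Phi|_{z_p=z_q}\ne0 .
\end{equation}

\subsection*{Good merges}

A {\bf neck} is a diagonal with $s=1$ both of whose arcs have length at least
5. A merge $\mu=(a,b)$ is {\bf good} if it lowers no neck. After a good merge,
at most two diagonals are tight. One is $(v-2,v+1)$, if the side $(v-1,v)$ had
mass 1. The other is $(u-2,u+1)$, if $y=u-1+2m$ and the side $(u-1,u)$ had mass
1. Use Lemma 3 to cut off the quadrilaterals around these sides. If there are
two, then exactly one of the two sides is a block, and we cut that one off
first; this only shrinks the sets $C_p$. What remains is a strict system, the
{\bf core} of $\mu$. Writing $\Phi^\circ$ for its polynomial, we have
\begin{equation}\label{restrict}
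\Phi|_{z_a=z_b=z}=\pm\,\Phi^\circ\prod_{q\in\cT}(z-z_q)\prod(z_q-z_p).
\end{equation}
In the last product, $p$ and $q$ end at the two corners of a side that was cut
off, and $C_p\cap C_q\ne\emptyset$ in the original system.

Let $L(\mu)$ consist of $a$, $b$, the chords in $\cT$, and the chords ending at
a corner of a side that was cut off. A chord other than $a$ and $b$
{\bf survives} if it gives a chord of the core. Below, irreducible factors are
listed with multiplicity.

\claim{Lemma 5} {\it Let $\mu$ be a good merge whose core has at least six
corners. Then $\Phi$ is nonzero and no difference divides it. One irreducible
factor $P_\mu$ of $\Phi$ involves every surviving chord. Every other
irreducible factor involves $a$, $b$, and some chord of $\cT$, involves no
chord outside $L(\mu)$, and restricts to a product of differences that appear
in} (\ref{restrict}).

\medskip
Proof: By induction $\Phi^\circ$ is irreducible and is not a difference. In
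particular $\Phi\ne0$. If $z_q-z_p$ divided $\Phi$, it would restrict to one of
the differences in (\ref{restrict}). Then $C_p$ would meet $C_q$, contrary to
(\ref{lovett}).

Let $P_\mu$ be the factor whose restriction is divisible by $\Phi^\circ$. Any
other factor $X$ restricts to a product of the displayed differences. If $X$
did not involve both $z_a$ and $z_b$, it would itself be such a product. So it
involves both, and its restriction has positive weight in $z$. Therefore some
$z-z_q$ with $q\in\cT$ divides the restriction. The weights of all other
variables are unchanged by restriction, which gives the remaining
assertions. \qed

\bigskip

We will often use the following consequence: {\it a factor that fails to
involve one of the two chords of $\mu$ must be $P_\mu$.}

Suppose that $a=(u,v)$ is a chord and that no chord has an arc properly
contained in $[u,v]$. Then every chord with an end strictly inside $[u,v]$
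crosses $a$. Among the chords at $v-1$, let $b$ be one whose other end $y>v$ is
as small as possible. We call $(a,b)$ the {\bf right merge} of $a$. The
{\bf left merge}, with a chord $c$ at $u+1$, is its mirror image. By
(\ref{count}) and the choice of $b$, a lowered diagonal $(v-2,v')$ satisfies
\begin{equation}\label{near}
s(v-2,v')=\kappa(v-1,v)+s(v,v'),
\end{equation}
and this is at least 2 unless $v'=v+1$.

Suppose now that $\Phi$ is not irreducible. We reach a contradiction in each of
four cases.

\subsection*{Hexagons}

Let $m=3$. The chords lie along the three long diagonals, and any two of their
sets $C_p$ meet. By (\ref{lovett}), $\Phi$ is nonzero and no difference divides
it. If all masses are 1, there are six chords, each of weight 1. Different
factors then involve disjoint sets of at least four variables, which is
impossible.

Otherwise some side $(v-1,v)$ has mass at least 2, and there are three chords
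$a,a',a''$ at $v$. Let $b$ be a chord at $v-1$. The merges $(a,b)$ and $(a',b)$
are good and nothing is cut off. A factor other than $P_{(a,b)}$ involves
neither $a'$ nor $a''$. It must therefore be $P_{(a',b)}$, which does involve
$a''$.

\subsection*{Short chords}

Let $m\ge4$, and suppose there is a chord $a=(u,u+3)$. Let $\mu=(a,b)$ and
$\mu'=(c,a)$ be its right and left merges. Put $\kappa=\kappa(u+2,u+3)$ and
$\kappa'=\kappa(u,u+1)$. Every diagonal lowered by $\mu$ ends at $u+1$. So by
(\ref{near}), $\mu$ is good, and the only side that can be cut off is
$(u+2,u+3)$, when $\kappa=1$. The same holds for $\mu'$ with $(u,u+1)$ and
$\kappa'$. Both cores have at least six corners.

Let $h$ be the number of chords along $(u,u+3)$, including $a$. Formula
(\ref{count}) for the diagonal $(u-1,u+4)$ gives
\begin{equation}\label{copies}
h\le\kappa+\kappa'-1 .
\end{equation}

We claim that $P_\mu=P_{\mu'}$. A chord that ends at exactly one of $u$ and
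$u+3$ survives both merges. If $\kappa=1$, then by (\ref{degree}) and
(\ref{copies}) there is such a chord at $u$. It is not in $L(\mu)$, and
$P_{\mu'}$ involves it, so $P_{\mu'}=P_\mu$. The case $\kappa'=1$ is symmetric.
If both masses exceed 1, nothing is cut off, and the same argument applies to
any chord at $u$ other than $a$.

Let $X$ be another factor. It involves only chords in $L(\mu)\cap L(\mu')$. A
chord $a'\ne a$ at $u+3$ can lie in this set only if $\kappa=\kappa'=1$ and its
other end is $u$, which (\ref{copies}) forbids. So no difference from the last
product in (\ref{restrict}) divides the restriction of $X$. Hence $X$ involves
only $a$, $b$, and chords at $u+1$. By symmetry it involves only $a$, $c$, and
chords at $u+2$. It therefore involves at most three variables, and so is a
difference, contrary to Lemma 5.

\subsection*{Long chords and no necks}

In this case and the next, both arcs of every chord have length at least 5, so
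$m\ge5$. The core of a good merge then has at least six corners, and {\it all
chords other than $a$ and $b$ survive.} Indeed, cutting off a side shortens the
arcs containing that side by 2 and leaves the others alone. When two sides are
cut off, an arc containing both of them properly contains an arc of $a$ or of
$b$, and so has length at least 7.

Suppose there are no necks, so that every merge is good. Choose a chord
$a=(u,v)$ with $v-u$ as small as possible, and let $\mu,\mu'$ be its right and
left merges. Consider a chord at a corner $w$ with $u+2\le w\le v-2$. Its other
end lies outside $[u,v]$, and is neither $u-1$ nor $v+1$, since the chord would
then be shorter than $a$. Hence it is outside $L(\mu)$ if $w\equiv u$, and
outside $L(\mu')$ if $w\equiv v$.

Taking $w=u+2$, we see that $P_{\mu'}$ involves a chord outside $L(\mu)$. So
$P_{\mu'}=P_\mu$. Any other factor $X$ therefore involves none of the chords at
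$u+2,\dots,v-2$, and there are at least four of these.

For $u<w<v$, let $\varphi(w)>v$ be the nearest far end of a chord at $w$. By
Lemma 5 the set $\cT$ of $\mu$ is nonempty, so
$\varphi(w_0)<y=\varphi(v-1)$ for some $w_0$ with $u<w_0<v-1$. Hence
$\varphi(w)<\varphi(w+1)$ for some $w$ with $u+1\le w\le v-2$. The chords
$(w,\varphi(w))$ and $(w+1,\varphi(w+1))$ cross, and form a merge $\mu''$. At
least one of them ends in $[u+2,v-2]$, so $X=P_{\mu''}$. But then $X$ involves
all chords but two, a contradiction.

\subsection*{Long chords and necks}

Call an arc of a neck a {\bf neck arc}. By (\ref{count}), an arc of length 5
has $s\ge2$, so neck arcs have length at least 7. A neck arc $[r,r']$ is
{\bf terminal} if no shorter neck arc lies within $[r-1,r'+1]$. We make three
observations.

First, {\it if $[r,r']$ is terminal, then no neck has an end $w\equiv r$ with
$r<w\le r'-5$.} Suppose that $(w,w')$ is such a neck. If $w'$ were in $[r,r']$
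we would have a shorter neck arc there. So $r'<w'<r+2m$, and (\ref{uncross})
gives $s(r,w')+s(w,r')\le2$. The diagonal $(w,r')$ has both arcs of length at
least 5 and is not a neck, so $s(w,r')\ge2$. Thus $s(r,w')=0$, which forces
$w'=r-1+2m$. Then $[r-1,w]$ is a shorter neck arc, a contradiction. By
symmetry, no neck has an end $w\equiv r'$ with $r+5\le w<r'$. In particular, no
neck ends at $r+2$ or at $r'-2$.

Second, {\it strictly inside a terminal arc $[r,r']$ there is a chord whose
right merge is good.} The masses in (\ref{count}) add up to more than
$s(r,r')=1$, so there are chords $(u,v)$ with $r<u<v<r'$. Let $a=(u,v)$ be a
shortest one, chosen with $u\not\equiv r$ if possible. Suppose that its right
merge $(a,b)$ lowers a neck $(u',v')$. By (\ref{near}) we have
$u'\le v-4\le r'-5$. The first observation now forces $u'\equiv r'$ and
$u'\le r+3$. Since $r<u<u'$ and $u\not\equiv u'$, this means $u=r+2$ and
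$u'=r+3$.

If $y=u-1+2m$, then $b=(r+1,v-1)$ is as short as $a$ and would have been
preferred to it. So $y\le u-3+2m<r+2m$. Also $v'>r'$, since the arc is
terminal. Apply (\ref{uncross}) to the corners $u'<r'<v'<r+2m$. The chord $b$
is counted by $\nu$, so
$$2\ge s(r,r+3)+s(r',v')+1 .$$
Hence $s(r',v')=0$ and $v'=r'+1$. Then $[r+3,r'+1]$ is a shorter neck arc, a
contradiction.

Third, {\it there are two nearly disjoint terminal arcs.} Let $[r,r']$ be a
shortest neck arc; it is terminal. Let $A$ be a shortest neck arc among those
containing neither $r+2$ nor $r'-2$. (The arc $[r',r+2m]$ is one such.) Since
no neck ends at either of these two corners, $A$ is terminal too. It cannot lie
between $r+2$ and $r'-2$, so it lies within $[r'-1,r+1+2m]$.

The second observation now gives good right merges $\mu_1,\mu_2$ of chords
$a_1=(u_1,v_1)$ and $a_2=(u_2,v_2)$, lying strictly inside $[r,r']$ and $A$
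respectively. Thus
$$r+1\le u_1<v_1\le r'-1,\qquad r'\le u_2<v_2\le r+2m .$$
Every chord in $L(\mu_j)$ has an end in $[u_j-1,v_j]$. If both
$a_2\in L(\mu_1)$ and $a_1\in L(\mu_2)$, it follows that $a_1=(r+1,r'-1)$ and
$a_2=(r',r+2m)$. Then $A=[r'-1,r+1+2m]$, so $s(u_1,v_1)=1$. But no chord lies
strictly inside $[u_1,v_1]$, so (\ref{count}) gives $s(u_1,v_1)\ge2$.

Exchanging the indices if necessary, we may therefore assume that
$a_2\notin L(\mu_1)$. A factor $X$ other than $P_{\mu_1}$ does not involve
$a_2$. So $X=P_{\mu_2}$, and $X$ involves every chord except possibly the two
in $\mu_2$. On the other hand, there are at least two chords at the corner
$u_1+2$. They cross $a_1$ and do not end at $u_1-1$, so they lie outside
$L(\mu_1)$, and $X$ involves neither of them. They cannot be the two chords of
$\mu_2$, because crossing chords do not share a corner. This contradiction
completes the proof of the Proposition, and of the Theorem. \qed

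\section{Aztec diamonds}

Two consecutive unit segments on the boundary of a region belong to squares of
different colors exactly when they are collinear. So $2m$ is the number of
lattice points at which the boundary goes straight on.

Let $R$ be as in the Corollary. No square has just one neighbor, so the
boundary never has convex corners at two consecutive lattice points. The $2m$
straight points cut the boundary into stretches. In each stretch the convex
corners outnumber the concave ones by at most 1, with equality only for a
staircase that begins and ends with a convex corner. The total excess must be
4. Hence $m\ge2$, and if $m=2$ then $R$ is a tilted rectangle bounded by four
staircases. If its sides have $g$ and $h$ steps, then it has $g(h+1)$ squares
of one color and $h(g+1)$ of the other. So $g=h$, and $R$ is an Aztec diamond.
Conversely, an Aztec diamond has $m=2$. The Corollary now follows from (a)
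and (b).

Let us evaluate the product in (a) for the diamond of order $n$. Where a square
carries two legs we discard one; this removes a strand that meets no domino
center. After a rotation and a change of scale, the vertices and faces of $G$
are the integer points $(X,Y)$ of $[0,2n]^2$. The faces are the points with
$X+Y$ even, and all of them have $\lambda=1$. The black vertices have $X$ odd.
There are four families of strands, with variables $a_j,b_j,c_j,d_j$
($1\le j\le n$), and the points on their left are given respectively by
$$Y\le2j-2,\qquad Y\ge2j,\qquad X\ge2j-1,\qquad X\le2j-1 .$$
The families come in the clockwise order $b,c,a,d$, and $Y_1\cup Y_2$ consists
of the $a$'s and $b$'s.

The exponent in $\Pi$ of the difference of two variables is
$-\sum(-1)^{X+Y}$, summed over the rectangle of points to the left of both
strands. For two strands from the families $a,b$ this is $-1$, except that it
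is 0 for $a_i,b_j$ with $i\le j$. For $c_i,d_j$ with $i\le j$ it is 1. In all
other cases it is 0. So (a) gives
$$Z=\prod_{1\le i\le j\le n}(a_i-b_j)(d_j-c_i),$$
in agreement with [2].

Now put $a_i=q^{2i}$, $b_j=-xq^{2j+1}$, $c_j=0$, and $d_j=d$. Divide the weight
of each edge on a $d$-strand by $d$, and let $d\to\infty$. Call the edges of
slope $-1$ horizontal; their weights become $a_i$ or 1, and the others become
$-b_j$ or 1. Rotating two horizontal dominoes into two vertical ones preserves
the number of edges on $d$-strands. It multiplies the weight of a tiling by
$-b_i/a_i=xq$ at a face with odd coordinates, and by $-b_i/a_{i+1}=x/q$ at a
face with even coordinates. These moves connect all tilings and change
$x^{v(T)}q^{r(T)}$ by the same factors [4]. Normalizing the constant term in
$x$ to be 1, we obtain
$$\sum_Tx^{v(T)}q^{r(T)}=\prod_{i\le j}\left(1+xq^{2(j-i)+1}\right),$$
which is (\ref{eklp}).

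\section{Epilogue}

The smallest region with $m=3$ is the 2-by-3 rectangle. There $\Phi$ is the
determinant of three quadratics, a cubic that vanishes when three pairs of
points on a line are in involution. The Theorem says that an irreducible factor
of this general kind appears in every elementary reduced graph with six or more
color changes.

The Theorem concerns independent variables, and special values can produce
further factorization. The hexagon in the honeycomb lattice has $m=3$, yet
MacMahon's $q$-enumeration of its matchings is a product. We have not tried to
classify such specializations.

Two other questions are not settled here. For Fock's weights in positive genus
we have proved the product formula, but no analogue of irreducibility. Also,
the statement of the Proposition makes sense when the $C_p$ are arbitrary sets
of blocks, with strictness required of all sets $\Omega$. It would be
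interesting to know whether it remains true in that generality, which would
give an irreducibility counterpart of the full GM-MDS theorem.

\section{Bibliography}

\begin{description}
\item[{\bf [1]}] T.\ Berggren, A.\ Borodin, and T.\ George, Dimer models on
astroidal zig-zag graphs, arXiv:2605.03896.
\item[{\bf [2]}] C.\ Boutillier and B.\ de Tili\`ere, Fock's dimer model on the
Aztec diamond, arXiv:2405.20284.
\item[{\bf [3]}] A.-M.\ Castravet and J.\ Tevelev, Hypertrees, projections, and
moduli of stable rational curves, arXiv:1004.2553.
\item[{\bf [4]}] N.\ Elkies, G.\ Kuperberg, M.\ Larsen, and J.\ Propp,
Alternating sign matrices and domino tilings, {\it J.\ Algebraic Combin.}
{\bf 1} (1992), 111--132, 219--234.
\item[{\bf [5]}] J.\ D.\ Fay, {\it Theta Functions on Riemann Surfaces.}
Springer Lecture Notes 352, 1973.
\item[{\bf [6]}] V.\ V.\ Fock, Inverse spectral problem for GK integrable
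system, preprint, 2015.
\item[{\bf [7]}] P.\ Galashin, Critical varieties in the Grassmannian,
arXiv:2102.13339.
\item[{\bf [8]}] P.\ W.\ Kasteleyn, Graph theory and crystal physics, in
{\it Graph Theory and Theoretical Physics.} Academic Press, 1967.
\item[{\bf [9]}] R.\ Kenyon, The Laplacian and Dirac operators on critical
planar graphs, {\it Invent.\ Math.} {\bf 150} (2002), 409--439.
\item[{\bf [10]}] L.\ Lov\'asz and M.\ D.\ Plummer, {\it Matching Theory.}
North-Holland, 1986.
\item[{\bf [11]}] S.\ Lovett, MDS matrices over small fields: a proof of the
GM-MDS conjecture, arXiv:1803.02523.
\item[{\bf [12]}] B.\ Marsh and J.\ Scott, Twists of Pl\"ucker coordinates as
dimer partition functions, arXiv:1309.6630.
\item[{\bf [13]}] G.\ Muller and D.\ E.\ Speyer, The twist for positroid
varieties, {\it Proc.\ London Math.\ Soc.} {\bf 115} (2017); arXiv:1606.08383.
\item[{\bf [14]}] A.\ Postnikov, Total positivity, Grassmannians, and networks,
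arXiv:math/0609764.
\item[{\bf [15]}] D.\ E.\ Speyer, Perfect matchings and the octahedron
recurrence, {\it J.\ Algebraic Combin.} {\bf 25} (2007), 309--348.
\item[{\bf [16]}] B.-Y.\ Yang, doctoral thesis, M.I.T., 1991.
\item[{\bf [17]}] H.\ Yildiz and B.\ Hassibi, Optimum linear codes with support
constraints over small fields, preprint, 2018.
\item[{\bf [18]}] Tau functions in the dimer model, arXiv:2612.18992.
\end{description}

\end{document}
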